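\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Spin splittings of heavy quarkonium at\\ next-to-next-to-next-to-next-to-leading order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive the spin-dependent part of the heavy quarkonium energy levels at
${\cal O}(\alpha_s^6m)$ for arbitrary quantum numbers, including the non-logarithmic terms.
The fine structure of all orbitally excited levels and the hyperfine splitting of all $S$-wave
levels are thereby extended by one order.
We tabulate the coefficients for the lower-lying states.
\end{abstract}

\maketitle

The masses of heavy quarkonium states are among the few properties of individual hadrons that
can be calculated in perturbative QCD.
They were obtained at ${\cal O}(\alpha_s^4m)$ in \cite{PY}.
The Hamiltonian needed at ${\cal O}(\alpha_s^5m)$ (NNNLO) was constructed in \cite{KPSS}, and
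the $S$-wave levels for general $n$ followed in \cite{BKS}.
Kiyo and Sumino added the $P$- and $D$-wave levels \cite{KS} and later gave a formula for all
states \cite{KSfull}.
That formula has been extended to unequal masses \cite{Bc}.
Logarithms of higher order have been resummed for the $S$-wave hyperfine splitting \cite{NLL}
and for the levels with $l\ge1$ \cite{PPS}.

At the next order (N$^4$LO) the spin-independent part of the spectrum requires the four-loop
static potential, which is unknown.
The spin splittings do not.
The two-loop hard matching coefficients were computed in \cite{GMS}.
Mishima, Sumino and Takaura obtained the two-loop Hamiltonian of potential non-relativistic QCD in
the non-annihilation channel, and named the splittings as an application \cite{MST}.
Sumino and Ueda added the annihilation channel \cite{SU}.
The work closest to ours is that of Escario, Maier, Peset and Pineda \cite{EMPP}, who computed at
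N$^4$LO the distance between a $^1\!P_1$ level and the centroid of the $^3\!P_j$ levels.
To our knowledge no other splitting has been completed at this order.
The corresponding results for positronium are known \cite{KMY,Zat,CMY}.

Here we solve the bound-state problem for the Hamiltonian of \cite{MST,SU} and obtain all the
spin splittings at N$^4$LO.
The non-logarithmic terms are new for the fine structure of every multiplet and for the
hyperfine splittings with $l\ne1$.

Let $m$ be the pole mass of the quark and $\alpha_s=\alpha_s(\mu)$ the $\overline{\rm MS}$
coupling with $n_l$ massless flavors.
In the notation of \cite{KS}, the level with quantum numbers $(n,l,s,j)$ is
\begin{equation}
E_{nlsj}=m\Bigl[2-\frac{C_F^2\alpha_s^2}{4n^2}\sum_{i\ge0}\Bigl(\frac{\alpha_s}{\pi}\Bigr)^iP_i(L)\Bigr],
\qquad
L=\log\frac{n\mu}{C_F\alpha_sm}+S_1(n+l),
\end{equation}
where $S_1(N)=\sum_{k=1}^N1/k$.
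We write $\Delta P_i$ for the difference between the triplet $(n,l,1,j)$ and the singlet
$(n,l,0,l)$, and $\Delta_i=\Delta P_i(0)$.
Independence of $\mu$ gives $\Delta P_2=\Delta_2$, $\Delta P_3=\Delta_3+2\beta_0L\Delta_2$ and
\begin{equation}
\Delta P_4=\Delta_4+\frac{\beta_0L}{2}\Bigl(5\Delta_3+\frac{\partial\Delta_3}{\partial\log\alpha_s}\Bigr)
+\Bigl[\frac52\beta_0^2L^2+\Bigl(\frac{\beta_1}{2}-\beta_0^2\Bigr)L\Bigr]\Delta_2 ,
\label{RG}
\end{equation}
with $\beta_0=11-\frac23n_l$ and $\beta_1=102-\frac{38}3n_l$.
It therefore suffices to work at $L=0$.
We use the abbreviations
\begin{equation}
a=\frac{\alpha_s}{4\pi},\qquad v=\frac{C_F\alpha_s}{2},\qquad \rho=\frac{C_A}{C_F}=\frac94,\qquad
\lambda=l(l+1),\qquad h=2l+1 .
\end{equation}
For triplets with $l\ge1$, the expectation values $X=\langle\vec L\cdot\vec S\rangle$ and
$D=\langle3(\hat r\cdot\vec S)^2-\vec S^2\rangle$ are
\begin{equation}
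(X,D)=\Bigl(l,\,-\frac{l}{2l+3}\Bigr),\quad(-1,\,1),\quad\Bigl(-l-1,\,-\frac{l+1}{2l-1}\Bigr)
\qquad\mbox{for } j=l+1,\ l,\ l-1 .
\end{equation}

Our result is
\begin{equation}
E_{nl1j}-E_{nl0l}=\frac{4mv^4}{n^3h}\bigl[Q_0+aQ_1+a^2Q_2+v^2R\bigr],
\qquad
\Delta_4=-\frac{\pi^2C_F^2}{16\,n\,h}\bigl(Q_2+4\pi^2C_F^2R\bigr).
\label{main}
\end{equation}
The $Q_i$ are the expansion coefficients of eq.~(\ref{Q}) below.
The term $R$ is given by eq.~(\ref{Rl}) for $l\ge1$ and by eq.~(\ref{R0}) for $l=0$.
Tab.~\ref{tab1} lists $\Delta_4$ for the multiplets treated in \cite{KS}.
The $S$-wave entries contain one state-independent constant $c_{\rm an}$, the two-loop annihilation
coefficient defined in eq.~(\ref{an}).
It is determined in \cite{GMS,SU}, and we keep it as a symbol.

\begin{table}[t]
$$
\begin{array}{c|rrr}
\hline
(n,l,j)&\Delta_4^{(0)}&\qquad\Delta_4^{(1)}&\qquad\Delta_4^{(2)}\\ \hline
(1,0,1)&-5685.4-4.3865\,c_{\rm an}&3381.6&-549.77\\
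(2,0,1)&-6082.7-2.1932\,c_{\rm an}&2629.3&-274.89\\
(3,0,1)&-6020.6-1.4622\,c_{\rm an}&2139.4&-183.26\\ \hline
(2,1,0)&1640.3&-229.43&40.575\\
(2,1,1)&377.52&-39.018&4.5693\\
(2,1,2)&-583.04&74.999&-10.857\\ \hline
(3,1,0)&1756.0&-227.99&27.050\\
(3,1,1)&424.38&-38.795&3.0462\\
(3,1,2)&-637.22&72.676&-7.2377\\ \hline
(4,1,0)&1772.3&-212.59&20.288\\
(4,1,1)&435.91&-36.111&2.2846\\
(4,1,2)&-646.23&67.036&-5.4283\\ \hline
(3,2,1)&222.22&-43.048&6.0192\\
(3,2,2)&38.449&-5.558&0.6092\\
(3,2,3)&-131.05&23.324&-3.0148\\ \hline
\end{array}
$$
\caption{\label{tab1}
The N$^4$LO triplet--singlet coefficient
$\Delta_4=\Delta_4^{(0)}+\Delta_4^{(1)}\log\alpha_s+\Delta_4^{(2)}\log^2\alpha_s$ for $n_l=4$.}
\end{table}

The derivation has five steps.
From now on lengths are measured in units of $1/(mv)$ and energies in units of $2mv^2$, so that the
leading Hamiltonian is $H_0=p^2/2-1/r$.

\medskip\noindent
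(i) {\it Hamiltonian}:
This step collects the published input \cite{KPSS,KSfull,MST,SU}.
The static potential is $-f/r$.
At $L=0$, with $t=\log(2r/n)-\psi(n+l+1)$ and $\psi$ the digamma function,
\begin{equation}
f=1+a(a_1+2\beta_0t)+a^2\Bigl[a_2+\frac{\pi^2}{3}\beta_0^2+2(2a_1\beta_0+\beta_1)t+4\beta_0^2t^2\Bigr].
\label{f}
\end{equation}
Here $a_1=\frac{31}3-\frac{10}9n_l$ and
$a_2=\frac{4343}{18}+36\pi^2-\frac94\pi^4+66\zeta_3-(\frac{1229}{27}+\frac{52}3\zeta_3)n_l+\frac{100}{81}n_l^2$.
The leading spin-independent relativistic correction is
\begin{equation}
V_r=v^2\Bigl[-\frac{p^4}{8}-\frac12\Bigl\{p^2,\frac1r\Bigr\}+\frac{1-2\rho}{2r^2}\Bigr].
\end{equation}
With $\vec k=\vec p\,'-\vec p$, the spin-dependent $1/m^2$ potential is
\begin{gather}
V_s=4\pi v^2\Bigl[C_L\,\frac{i\vec S\cdot(\vec p\times\vec k)}{k^2}
+C_T\bigl(\vec\sigma_1\!\cdot\!\vec\sigma_2-3\,\vec\sigma_1\!\cdot\!\hat k\,\vec\sigma_2\!\cdot\!\hat k\bigr)
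+C_S\,\vec S^2\Bigr],
\label{Vs}\\
C_i=\frac{\alpha_s(k)}{\alpha_s}\sum_{q=0}^2\Bigl(\frac{\alpha_s(k)}{4\pi}\Bigr)^qC_i^{(q)} .
\nonumber
\end{gather}
The tree-level coefficients are $(C_L^{(0)},C_T^{(0)},C_S^{(0)})=(\frac32,\frac1{12},\frac13)$, and we
call the corresponding potential $V_s^{(0)}$.
For SU(3) and one heavy flavor, with $\ell=\log(k^2/m^2)$, the non-annihilation channel gives
\begin{align}
C_L^{(1)}&=\tfrac{125}6-\tfrac53n_l+6\ell,\qquad
C_T^{(1)}=\tfrac{65}{36}-\tfrac5{54}n_l+\tfrac12\ell,\qquad
C_S^{(1)}=\tfrac{14}9-\tfrac{10}{27}n_l+\tfrac72\ell,
\nonumber\\
C_L^{(2)}&=(42-2n_l)\ell^2+\bigl(\tfrac{1010}3-\tfrac{242}9n_l\bigr)\ell
+\tfrac{74447}{108}+\tfrac{718}{27}\pi^2+\tfrac{56}9\pi^2\log2+\tfrac{161}3\zeta_3-\tfrac{27}8\pi^4
\nonumber\\&\quad
-\bigl(\tfrac{4591}{54}+\tfrac43\pi^2+26\zeta_3\bigr)n_l+\tfrac{50}{27}n_l^2,
\nonumber\\
C_T^{(2)}&=\bigl(\tfrac{17}4-\tfrac16n_l\bigr)\ell^2+\bigl(\tfrac{583}{18}-\tfrac{121}{54}n_l\bigr)\ell
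+\tfrac{49237}{648}+\tfrac{247}{81}\pi^2+\tfrac{14}{27}\pi^2\log2+\tfrac{31}{18}\zeta_3-\tfrac3{16}\pi^4
\nonumber\\&\quad
-\bigl(\tfrac{2257}{324}+\tfrac19\pi^2+\tfrac{13}9\zeta_3\bigr)n_l+\tfrac{25}{243}n_l^2,
\nonumber\\
C_S^{(2)}&=\bigl(38-\tfrac53n_l\bigr)\ell^2+\bigl(\tfrac{584}9-4\pi^2-\tfrac{182}{27}n_l\bigr)\ell
+\tfrac{33853}{162}-\tfrac{1181}{81}\pi^2-\tfrac{121}9\pi^2\log2-\tfrac{1181}6\zeta_3-\tfrac34\pi^4
\nonumber\\&\quad
-\bigl(\tfrac{1777}{81}+\tfrac{10}9\pi^2+\tfrac{52}9\zeta_3\bigr)n_l+\tfrac{100}{243}n_l^2 .
\label{C}
\end{align}
The real part of the annihilation channel adds a finite, $k$-independent term to $C_S$,
\begin{equation}
\frac{\alpha_s(m)}{\alpha_s}\Bigl[\frac{\alpha_s(m)}{4\pi}(1-\log2)
+\Bigl(\frac{\alpha_s(m)}{4\pi}\Bigr)^2c_{\rm an}\Bigr].
\label{an}
\end{equation}
In $d=3-2\epsilon$ dimensions the two-loop coefficient of $\vec S^2$ also contains
\begin{equation}
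-C_S^{(0)}(1+2\rho)\,v^2\Bigl(\frac1{2\epsilon}+\log\frac{\mu^2}{m^2}\Bigr).
\label{pole}
\end{equation}
We exclude this term from $C_S$ and count it as part of $R$.

Finally, set $\vec N=\vec p\,'\times\vec p$.
Up to spin-independent terms, the tree-level $1/m^4$ and one-loop $1/m^3$ potentials in the supplement
of \cite{MST} reduce at $d=3$ to
\begin{align}
V_4={}&-\frac{v^2}{2}\{p^2,V_s^{(0)}\}
+\frac{\pi v^4}{2k^2}\bigl[(\vec S\cdot\vec N)^2-i(\vec p\cdot\vec p\,')\,\vec S\cdot\vec N\bigr]
\nonumber\\
&+\frac{2\pi^2v^4}{k}\Bigl[(2-\rho)\,i\vec S\cdot\vec N
-\frac14(\vec k\times\vec\sigma_1)\cdot(\vec k\times\vec\sigma_2)\Bigr].
\label{V4}
\end{align}

\medskip\noindent
(ii) {\it Power counting}:
Spin dependence starts at order $v^2$, so the N$^4$LO terms are of order $a^2v^2$ or $v^4$.
The former come from the expectation value of $V_s$ in the eigenstates of $p^2/2-f/r$.
The latter come from $V_4$ at first order and from $V_r+V_s^{(0)}$ at second order.

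Three other effects begin at ${\cal O}(\alpha_s^7m)$.
First, the ultra-soft correction is spin independent at ${\cal O}(\alpha_s^5m)$.
Spin enters it through a $1/m^2$ potential or vertex, or through two chromomagnetic vertices, at a cost
of $v^2$ (see also \cite{PPS,EMPP}).
Second, annihilation of a color singlet costs $\alpha_s^2$, and for $P$ waves this multiplies
$|\nabla\Psi(0)|^2\propto\alpha_s^5$, where $\Psi$ is the wave function.
Third, the tensor force mixes the levels $(n,l)$ and $(n,l\pm2)$, whose distance is of order $a$.
Its matrix element between them vanishes at order $v^2$, by eq.~(\ref{DL}) below.
The resulting shift is therefore of order $(av^2)^2/a$.

\medskip\noindent
(iii) {\it Terms of order $a^2v^2$}:
A direct evaluation would need third-order perturbation theory with an insertion of $1/r^3$.
We avoid it by using hypervirial relations of the Kramers type and the Hellmann--Feynman theorem
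(see \cite{QR} for these tools).

The rescaling $r\to r/Z$, $t\to t-\log Z$ turns the static Hamiltonian into $Z^2(p^2/2-F/r)$, where,
to the required order,
\begin{equation}
F=1+\eta t+\eta^2t^2,\qquad
Z=1+aa_1+a^2\Bigl(a_2+\frac{\pi^2}3\beta_0^2-2a_1\beta_0\Bigr),\qquad
\eta=2\beta_0a+2(a_1\beta_0+\beta_1)a^2 .
\end{equation}
In this step $E$ and $\langle\cdots\rangle$ refer to $p^2/2-F/r$, and $F_t=dF/dt$.

The reduced radial function obeys $\chi''=u\chi$ with $u=\lambda/r^2-2F/r-2E$.
Hence $(\chi^2)'''=4u(\chi^2)'+2u'\chi^2$.
Multiplying by $e^{-2\sigma t}$ and integrating by parts gives
\begin{equation}
(1+2\sigma)(\lambda-\sigma-\sigma^2)\Bigl\langle\frac{e^{-2\sigma t}}{r^3}\Bigr\rangle
=\Bigl\langle e^{-2\sigma t}\Bigl[\frac{(1+4\sigma)F-F_t}{r^2}+\frac{4\sigma E}{r}\Bigr]\Bigr\rangle
\equiv\frac{2}{n^3h}\,\Phi(\sigma).
\label{Kramers}
\end{equation}
The boundary terms vanish for $\sigma<l$.
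The right-hand side is analytic at $\sigma=0$, also for $l=0$.
We need its terms $\eta^i\sigma^q$ with $i+q\le2$.

Put $E=-K^2/(2n^2)$, $x=2Kr/n$ and $\tau=\log x-\psi(n+l+1)$, so that $t=\tau-\log K$.
The radial equation becomes $K{\cal N}\chi=nF\chi$ with ${\cal N}=-x\partial_x^2+\lambda/x+x/4$.
The operator ${\cal N}$ has the eigenvalues $\nu=l+1,l+2,\dots$ and the Sturmian eigenfunctions
\begin{equation}
\phi_\nu=w_\nu^{-1/2}x^{l+1}e^{-x/2}L^h_{\nu-l-1}(x),\qquad w_\nu=\frac{\Gamma(\nu+l+1)}{\Gamma(\nu-l)},
\end{equation}
which are orthonormal for the measure $dx/x$.
We treat $l>-\frac12$ as continuous, and $\partial_l$ always acts at fixed $n-l$ and $\nu-l$.

Expanding $L^h_q$ in the polynomials $L_i^{h-1+\delta}$ gives, for $q\le q'$,
\begin{equation}
\int_0^\infty\!dx\,x^{h-1+\delta}e^{-x}L^h_qL^h_{q'}
=\sum_{i=0}^q\frac{(1-\delta)_{q-i}(1-\delta)_{q'-i}\,\Gamma(h+\delta+i)}{(q-i)!\,(q'-i)!\;i!},
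\label{Lag}
\end{equation}
where $(\cdot)_i$ is the rising factorial.
Let $\nu_<$ and $\nu_>$ be the smaller and the larger of $\nu$ and $n$, and let
$\omega_\nu=w_{\nu_<}/w_{\nu_>}$.
The derivative of eq.~(\ref{Lag}) at $\delta=1$ gives $\tau_{nn}=0$ and
$\tau_{n\nu}=-\sqrt{\omega_\nu}/|\nu-n|$.
The derivative at $\delta=0$ gives, after summation by parts,
\begin{equation}
\Bigl(\frac{h\tau}{x}\Bigr)_{n\nu}=-\sqrt{\omega_\nu}\,g_\nu,\qquad
g_\nu=S_1(n+l)-S_1(2l)+S_1(|\nu-n|)+\sum_{i=l+1}^{\nu_<-1}\frac{w_i}{w_{\nu_<}(\nu_>-i)} .
\end{equation}
The second derivative at $\delta=0$ gives $J\equiv(h\tau^2/x)_{nn}$ as a finite sum.

Perturbation theory in this discrete basis yields
\begin{equation}
K=1+\eta^2A+{\cal O}(\eta^3),\qquad A=\sum_{\nu\ne n}\frac{\nu\,\omega_\nu}{(\nu-n)^3},\qquad
\chi\propto\phi_n+n\eta\sum_{\nu\ne n}\frac{\tau_{\nu n}}{\nu-n}\,\phi_\nu+{\cal O}(\eta^2).
\label{PT}
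\end{equation}
Since $\langle t/r\rangle={\cal O}(\eta)$, the virial theorem $\langle(F+F_t)/r\rangle=-2E$ gives
$\langle1/r\rangle=(1-\eta)/n^2+{\cal O}(\eta^2)$.

The only moment needed at second order is $\langle r^{-2}\rangle$.
The definition of $t$ implies $\partial_lt=-b/n$ with $b=1+2n\psi'(n+l+1)$.
The Hellmann--Feynman theorem therefore reads
$\frac h2\langle r^{-2}\rangle=\partial_lE-\frac bn\langle F_t/r\rangle$.
Using eq.~(\ref{PT}) here and in the two logarithmic moments, we find
\begin{equation}
\frac{n^3h}{2}\Bigl\langle\frac1{r^2}\Bigr\rangle=1-b\eta+(b+W)\eta^2,\qquad
\frac{n^3h}{2}\Bigl\langle\frac t{r^2}\Bigr\rangle=-g_n+(g_n+2nB)\eta,\qquad
\frac{n^3h}{2}\Bigl\langle\frac{t^2}{r^2}\Bigr\rangle=J,
\end{equation}
each to the order shown, where
\begin{equation}
B=\sum_{\nu\ne n}\frac{\omega_\nu\,g_\nu}{(\nu-n)|\nu-n|},\qquad
W=2A-n\partial_lA=\sum_{\nu\ne n}\omega_\nu\,\frac{2\nu-n+2n\nu\,|S_1(\nu+l)-S_1(n+l)|}{(\nu-n)^3}.
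\end{equation}
Substitution into eq.~(\ref{Kramers}) gives
\begin{align}
\Phi(\sigma)={}&1-(1+b+g_n)\eta+(2b+3g_n+J+2nB+W)\eta^2
\nonumber\\
&+\sigma\Bigl[4+2g_n-\frac hn-\Bigl(4b+8g_n+2J+4nB-\frac hn\Bigr)\eta\Bigr]+\sigma^2(8g_n+2J).
\label{Phi}
\end{align}
For given $(n,l)$, partial fractions reduce the sums to zeta values.
For example,
\begin{align*}
(1,0):&\quad J=\zeta_2+1,&&B=2\zeta_3-1,&&W=\tfrac52\zeta_4+\zeta_3-\zeta_2+1,\\
(2,1):&\quad J=\zeta_2-\tfrac{41}{36},&&B=2\zeta_3-\tfrac32\zeta_2+\tfrac{25}{54},
&&W=10\zeta_4-\tfrac{58}3\zeta_3-\tfrac{113}9\zeta_2+\tfrac{3785}{108}.
\end{align*}
Tab.~\ref{tab2} collects the values used in Tab.~\ref{tab1}.

\begin{table}[t]
$$
\begin{array}{c|ccccc}
\hline
(n,l)&b&g_n&J&B&W\\ \hline
(1,0)&2.289868&1&2.644934&1.404114&3.262931\\
(2,0)&2.579736&2&6.394934&1.371515&6.172940\\
(3,0)&2.702938&8/3&9.894934&1.237664&7.788604\\
(2,1)&2.135292&1/3&0.506045&0.399676&1.976701\\
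(3,1)&2.327938&5/6&1.526879&0.452371&3.570478\\
(4,1)&2.450584&37/30&2.663545&0.464214&4.750907\\
(3,2)&2.087938&1/5&0.261323&0.226112&1.619904\\ \hline
\end{array}
$$
\caption{\label{tab2}The constants in eq.~(\ref{Phi}). They do not depend on $n_l$.}
\end{table}

It remains to express $\langle V_s\rangle$ through $\Phi$.
Before the rescaling, the Fourier transform of $4\pi(k/\mu)^{2\sigma}/k^2$ is
$(1+\zeta_2\sigma^2+\cdots)\,e^{-2\sigma t}/r$.
By differentiation, the three operators in eq.~(\ref{Vs}), multiplied by $4\pi(k/\mu)^{2\sigma}$, become
\begin{equation}
\bigl\{X,\ (6+4\sigma)D,\ -2\sigma\vec S^2\bigr\}\,(1+2\sigma)(1+\zeta_2\sigma^2)\,\frac{e^{-2\sigma t}}{r^3}.
\end{equation}
Each power of $\log(k^2/\mu^2)$ is a derivative $\partial_\sigma$.
Accordingly, let $\hat C_i$ be $C_i$ with the replacements
\begin{equation}
\ell\to\partial_\sigma+2\log\frac{C_F\alpha_s}{n}-2S_1(n+l),\qquad
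\frac{\alpha_s(k)}{\alpha_s}\to1-a\beta_0\partial_\sigma+a^2(\beta_0^2\partial_\sigma^2-\beta_1\partial_\sigma).
\end{equation}
The rescaling supplies a factor $Z^{3+2\sigma}$, and eq.~(\ref{Kramers}) gives, through order $a^2$,
\begin{equation}
Q_0+aQ_1+a^2Q_2=\Bigl[X\hat C_L+D\,\hat C_T\,(6+4\sigma)-4\hat C_S\,\sigma\Bigr]
\frac{Z^{3+2\sigma}(1+\zeta_2\sigma^2)\,\Phi(\sigma)}{\lambda-\sigma-\sigma^2}\bigg|_{\sigma=0}.
\label{Q}
\end{equation}
The derivatives act on everything to their right.
For $l=0$ only the last term is present, and its factor $\sigma$ cancels against the denominator.
The contact interaction is thus included.

\medskip\noindent
(iv) {\it Terms of order $v^4$ for $l\ge1$}:
All matrix elements are now Coulombic and finite at $d=3$.
We have $E=-1/(2n^2)$ and $\langle r^{-3}\rangle=2/(n^3h\lambda)$, and we define
\begin{equation}
U=\frac{3X+D}{2},\qquad
y=\frac{\langle r^{-4}\rangle}{\langle r^{-3}\rangle}=\frac{2(3-\lambda/n^2)}{4\lambda-3},\qquad
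z=-\frac1h\,\partial_l\log\langle r^{-3}\rangle=\frac3{nh}+\frac2{h^2}+\frac1\lambda .
\end{equation}
The part of $V_s^{(0)}$ diagonal in $l$ is $v^2U/r^3$.
Let $G$ be the reduced resolvent $(E-H_0)^{-1}$.
A perturbation $1/r$ changes the charge, and a perturbation $1/r^2$ changes $l$.
Therefore
\begin{equation}
2\langle r^{-1}Gr^{-3}\rangle=-3\langle r^{-3}\rangle,\qquad
\langle r^{-2}Gr^{-3}\rangle=-z\langle r^{-3}\rangle .
\label{shift}
\end{equation}
We quote each of the following contributions in units of $v^4\langle r^{-3}\rangle$.

Eliminating $p^2$ gives $V_r/v^2=-\frac12H_0^2-\frac32\{H_0,1/r\}-(2+\rho)/r^2$.
We use eq.~(\ref{shift}) and $(E-H_0)G=1-|nl\rangle\langle nl|$.
The cross term of $V_r$ and $V_s^{(0)}$ is then
\begin{equation}
U\Bigl[3y-\frac{15}{2n^2}+(4+2\rho)z\Bigr].
\label{r1}
\end{equation}
On reduced radial functions, $\lambda r^{-3}=r^{-2}+[H_0,\partial_r]$ and
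$\langle r^{-3}\partial_r\rangle=\frac32\langle r^{-4}\rangle$.
The iteration of $V_s^{(0)}$ at fixed $l$ therefore gives
\begin{equation}
-\frac{U^2}{\lambda}\Bigl(z+\frac32y\Bigr).
\label{r2}
\end{equation}

For $j=l\pm1$ with $j\neq0$, the tensor force also reaches $l'=l\pm2$.
Put $\kappa=\pm(2j+1)$, so that $l'(l'+1)=\lambda+2\kappa$.
The squared angular matrix element is $9j(j+1)/(4\kappa^2)$.
The radial equation implies
\begin{equation}
(E-H_0)_{l'}\Bigl(\partial_r+\frac1\kappa-\frac\kappa r\Bigr)\chi=\frac{3j(j+1)}{r^3}\,\chi .
\label{DL}
\end{equation}
This shows that $\langle nl'|r^{-3}|nl\rangle=0$, as used in (ii).
It also determines $Gr^{-3}\chi$, and the contribution is
\begin{equation}
M=\frac3{4\kappa^2}\Bigl[\frac1\kappa+\Bigl(\frac32-\kappa\Bigr)y\Bigr].
\label{M}
\end{equation}
We set $M=0$ for $j=l$.

The first term of $V_4$ gives $U(1/n^2-2y)$.
In its last term, $2\pi^2/k$ is the transform of $1/r^2$, and differentiation gives
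$y[(2\rho-4)X+\frac43(1-D)]$.
For the middle term let $T$ be the symmetric traceless part of $S^iS^j$, so that
$(\vec S\cdot\vec N)^2=\frac23N^2+T(N,N)$.
We use the identities
\begin{gather*}
2\vec p\cdot\vec p\,'=p^2+p'^2-k^2,\qquad 4N^2=k^2(\vec p+\vec p\,')^2-(p'^2-p^2)^2,\\
2T(N,N)=-2k^2T(p',p)-(p^2+p'^2)T(k,k)+(p'^2-p^2)\bigl[T(p',p')-T(p,p)\bigr].
\end{gather*}
An outermost $p^2$ or $p'^2$ may be replaced by $2(E+1/r)$.
The differences then become double commutators, for which
$[r^{-1},[p^ip^j,r^{-1}]]=2\hat r^i\hat r^j/r^4$.
The terms in which $1/k^2$ cancels are proportional to $4\pi|\nabla\Psi(0)|^2=4\Pi\langle r^{-3}\rangle$,
where $\Pi=\delta_{l1}(1-1/n^2)$.
In units of $\langle r^{-3}\rangle$ we obtain
\begin{gather}
\Bigl\langle\frac{4\pi N^2}{k^2}\Bigr\rangle=2\Pi-y,\qquad
\Bigl\langle\frac{4\pi T(N,N)}{k^2}\Bigr\rangle=D\Bigl(\frac83y-\frac1{n^2}-\frac{10}3\Pi\Bigr),
\nonumber\\
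\Bigl\langle-\frac{4\pi i(\vec p\cdot\vec p\,')\,\vec S\cdot\vec N}{k^2}\Bigr\rangle
=X\Bigl(2y-\frac1{n^2}-2\Pi\Bigr).
\end{gather}
The contact terms in $\langle V_4\rangle$ add up to $\frac18\Pi(\frac43-\frac{10}3D-2X)=\frac32\Pi\,\delta_{j0}$.
For the $^3\!P_0$ state this equals the value of eq.~(\ref{M}) at $\kappa=-1$.
They are therefore included by using eq.~(\ref{M}) for $j=0$ as well.
The sum of all contributions is
\begin{align}
\lambda R={}&U\Bigl[y-\frac{13}{2n^2}+(4+2\rho)z\Bigr]-\frac{U^2}{\lambda}\Bigl(z+\frac32y\Bigr)+M
\nonumber\\
&+y\Bigl[\Bigl(2\rho-\frac{15}4\Bigr)X-D+\frac54\Bigr]-\frac{X+D}{8n^2}\qquad(l\ge1).
\label{Rl}
\end{align}

\medskip\noindent
(v) {\it Terms of order $v^4$ for $l=0$}:
These terms diverge, and they must be evaluated in the scheme that defines eqs.~(\ref{C}) and (\ref{pole}).
In \cite{MST} the coefficients of $d$-dimensional operators, such as
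$\Lambda_2=\sigma^a\sigma^b\otimes\sigma^a\sigma^b$, are expanded in $\epsilon$.
The operators themselves are not.
Since $R$ is linear in $\rho$, we treat its two terms separately.

We begin with the term proportional to $\rho$.
Let $V_C$ be the $d$-dimensional Coulomb potential, equal to $-(\mu e^{\gamma_E}r)^{2\epsilon}/r$ up to
${\cal O}(\epsilon^2)$.
Let $\Lambda_4=\vec\sigma\!\cdot\!\vec k\,\sigma^a\otimes\vec\sigma\!\cdot\!\vec k\,\sigma^a$.
The tree-level spin--spin potential is $-\pi v^2\Lambda_4/k^2$.
Between $S$ waves $\Lambda_4\to k^2\Lambda_2/d$, so its expectation value is $(3/d)E_F$ with
$E_F=-\frac\pi3v^2\Lambda_2|\Psi(0)|^2$.
The non-abelian one-loop potentials that affect the $S$-wave splitting at order $v^4$ are \cite{MST,EMPP}
\begin{equation}
\rho v^2\Bigl[\epsilon-1+\frac\epsilon8\,v^2\Lambda_4\Bigr]\widetilde{V_C^2}(k),
\label{nonab}
\end{equation}
where the tilde denotes the Fourier transform.

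The first term is a perturbation $\xi V_C^2$ with $\xi=(\epsilon-1)\rho v^2$.
Near the origin $\nabla^2(\delta\Psi/\Psi)=2\xi V_C^2$ up to less singular terms, so that
\begin{equation}
\delta\log|\Psi(r)|^2=\delta\log|\Psi(0)|^2+\xi\,\frac{(\mu e^{\gamma_E}r)^{4\epsilon}}{\epsilon(1+2\epsilon)}+\cdots .
\end{equation}
At fixed $r>0$ the limit $\epsilon\to0$ is the three-dimensional problem, in which the perturbation
shifts $l$ from $0$ to $2\xi$.
At small $r$ the squared Coulomb radial function is
$r^{2l}(2/n)^{2l+3}w_n/[2n\,\Gamma(2l+2)^2]$.
Its derivative with respect to $l$ gives
$\delta\log|\Psi(r)|^2=4\xi[\log(2r/n)+\gamma_E+S_1(n)-2-2/n]$.
Comparing the two expressions,
\begin{equation}
\delta\log|\Psi(0)|^2=\rho v^2\Bigl[\frac1\epsilon+4\log\frac{n\mu}2-4S_1(n)+\frac8n+5\Bigr].
\label{psi0}
\end{equation}
This is the known $C_AC_F$ correction to the wave function at the origin \cite{BKS2}.
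It multiplies $(3/d)E_F$.
Relative to $E_F$, the factor $3/d$ times the pole therefore adds $\frac23\rho v^2$.

The second term of eq.~(\ref{nonab}) vanishes at $d=3$, but it multiplies a pole.
We have $-\nabla^2V_C^2\simeq-2r^{-4+4\epsilon}$ and
$|\Psi|^2\simeq|\Psi(0)|^2(1-2r^{1+2\epsilon})$.
The pole of $\langle-\nabla^2V_C^2\rangle$ is thus
$16\pi|\Psi(0)|^2\int_0dr\,r^{-1+4\epsilon}=4\pi|\Psi(0)|^2/\epsilon$, and the contribution is
$-\frac12\rho v^2E_F$.

The pole and the $\mu$ dependence of eq.~(\ref{psi0}) cancel against eq.~(\ref{pole}), whose
$\rho$ term multiplies the same operator $\Lambda_2$.
With $m=1/v$ in our units, what remains is
$\rho v^2E_F\,[4\log\frac n{2v}-4S_1(n)+\frac8n+\frac{31}6]$.

The term independent of $\rho$ depends on color only through $v$.
It is therefore the same as in positronium with $\alpha=2v$.
The ${\cal O}(\alpha^6m)$ hyperfine splitting of positronium without annihilation, that is, the sum of the
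recoil, radiative-recoil and anomalous-moment terms, is \cite{CMY}
\begin{equation}
\frac{m\alpha^6}{n^3}\Bigl[\frac16\Bigl(\log\frac n\alpha-S_1(n-1)\Bigr)+\frac7{12n}-\frac1{2n^2}-\frac{49}{54}+Y\Bigr],
\qquad
Y=\frac34\log2-\frac{9\zeta_3}{8\pi^2}+\frac{551}{216\pi^2}.
\end{equation}
The QED limit of $C_S^{(2)}$, read from the color decomposition in \cite{MST}, contributes
$(m\alpha^6/n^3)(Y-\frac{271}{144})$, which is already counted in $Q_2$.
We subtract it, and $Y$ cancels.
Adding the $\rho$ term, we arrive at
\begin{equation}
R=\frac43\Bigl[(2+4\rho)\Bigl(\log\frac n{C_F\alpha_s}-S_1(n)\Bigr)+\frac{9+8\rho}n-\frac6{n^2}
+\frac{421}{36}+\frac{31}6\rho\Bigr]\qquad(l=0).
\label{R0}
\end{equation}
This completes the derivation of eq.~(\ref{main}).

\medskip
Several limits of the result are known independently.
At $n_l=4$, $Q_1$ reproduces the spin-dependent NNNLO coefficients tabulated in \cite{KS}.
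For $l=0$ and $n=1,2,3$, $Z^3\Phi(0)$ reproduces the second-order Coulomb correction to
$|\Psi(0)|^2$ \cite{BKS}, which tests the sums $B$ and $W$.
For $(n,l)=(2,1)$, $n_l=3$ and $\mu=C_F\alpha_sm$, the logarithms in $\Delta P_4$ are
\begin{equation}
(160.084\,X+81.417\,D-2.193)\log\frac1{C_F\alpha_s}-(13.1595\,X+8.2247\,D)\log^2\frac1{C_F\alpha_s},
\end{equation}
as predicted by the renormalization group in eq.~(3.8) of \cite{PPS}.
For $\rho=0$ and $l=1$, eq.~(\ref{Rl}) gives
\begin{equation}
R=\frac{73}{5n^2}-\frac{12}n-\frac{166}{15},\qquad
\frac{47}{20n^2}-\frac9{4n}-\frac{11}{40},\qquad
-\frac{361}{100n^2}+\frac{231}{100n}+\frac{559}{3000}
\end{equation}
for $j=0,1,2$.
Multiplied by $m\alpha^6/(48n^3)$, these are the recoil corrections to the $^3\!P_j$--$^1\!P_1$ intervals
of positronium \cite{KMY}.

To show the size of the new terms, we take the $1P$ states of bottomonium at the scale chosen in
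\cite{KS} for $\chi_b(1^3\!P_1)$, namely $\mu=1.90$~GeV and $\alpha_s=0.313$.
With $m=4.9$~GeV, eqs.~(\ref{RG}) and (\ref{main}) give
\begin{align}
E(^3\!P_2)-E(^3\!P_1)&\approx1.9\,(1+2.2+3.3)\ {\rm MeV}\approx12\ {\rm MeV},\nonumber\\
E(^3\!P_1)-E(^3\!P_0)&\approx2.3\,(1+2.2+3.7)\ {\rm MeV}\approx16\ {\rm MeV}.
\end{align}
The measured intervals are about 19 and 34~MeV.
The N$^4$LO terms double the NNNLO values and move them toward the data.
The strict expansion shows no convergence at this scale, however, so these numbers are not a precision
prediction.
A quantitative comparison would call for a reorganized series, such as the one in \cite{PPS}, and for
estimates of charm-mass and non-perturbative effects.

In summary, eqs.~(\ref{main}), (\ref{Q}), (\ref{Rl}) and (\ref{R0}) express every fine and hyperfine
splitting of equal-mass quarkonium through ${\cal O}(\alpha_s^6m)$ in terms of published matching
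coefficients.
The part of the N$^4$LO spectrum that remains unknown is one spin-independent number for each $(n,l)$.

\end{document}
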